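# The symbol of the geometric wave propagator for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capoferri, Levitin and Vassiliev wrote the wave propagator of a closed Riemannian manifold as a single oscillatory integral with an invariant symbol. They computed the first Taylor coefficient of its subprincipal symbol at $t=0$. We compute the subprincipal symbol exactly: for every metric, dimension and time, through caustics, and for every value of the parameter in the complex phase. For Anosov geodesic flows we also find the large-time asymptotics of every homogeneous component of the symbol. These are governed by one constant, which is at least the squared Liouville entropy, with equality exactly for locally symmetric metrics. In the Anosov case we further bound the remainder uniformly in time, with a growth rate independent of the order of approximation.

## 1. Known and new results

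Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d=n+1\ge2$. Let $u(t,x,y)$ be the kernel of $e^{-it\sqrt{-\Delta}}$, and put $\Box=\partial_t^2-\Delta$. We identify vectors with covectors and extend $g$ complex bilinearly. Write $\eta=\lambda\omega\in T_yM$ with $|\omega|=1$, and $\gamma(t)=\exp_y(t\omega)$.

Fix $\epsilon>0$. The Levi-Civita phase function and its oscillatory integrals are
$$
\varphi=\lambda\Big(\langle\dot\gamma(t),\exp^{-1}_{\gamma(t)}x\rangle+\frac{i\epsilon}2\operatorname{dist}^2(x,\gamma(t))\Big),\qquad
\mathcal I(\mathfrak a)=(2\pi)^{-d}\int e^{i\varphi}\,\mathfrak a\,\chi\,w\,d\eta .
$$
Here $w=(\det^2\varphi_{x\eta})^{1/4}$ in orthonormal frames, with the continuous branch that equals $1$ at $t=0$, $x=y$. The cut-off $\chi$ localises to large $\lambda$ and to $x$ near $\gamma(t)$.

We use two facts from [LSV] and [CLV, §§5–6 and Appendix A].

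**(F1)** Modulo $C^\infty(\mathbb R\times M\times M)$ we have $u=\mathcal I(\mathfrak a)$, where
$$
\mathfrak a\sim\sum_{k\ge0}\lambda^{-k}a_k(t,y,\omega),\qquad a_k\in C^\infty(\mathbb R\times SM),\qquad a_0=1,\qquad a_1|_{t=0}=0 .
$$

**(F2)** For any polyhomogeneous symbol $\mathfrak c$ we have $\Box\mathcal I(\mathfrak c)=\mathcal I(\mathfrak b)$ modulo $C^\infty$. The components of $\mathfrak b$ are obtained from those of $\mathfrak c$ by linear differential operators in $(t,\eta)$. They all vanish when $\mathfrak c=\mathfrak a$.

The $g$-subprincipal symbol of [CLV] is $a_1/\lambda$. We take $t\ge0$, since $u(-t)=\overline{u(t)}$.

### Previous results

Laptev, Safarov and Vassiliev [LSV] proved the global representation and found $a_0$. Theorem 7.6 of [CLV] expresses $a_1$ as a time integral of unevaluated amplitude-reduction operators applied to derivatives of $\varphi$ and $w$. That paper evaluates the expression for the 2-sphere and the hyperbolic plane. For a general metric it proves
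$$
a_1=\tfrac{i}{12}\mathcal R(y)\,t+O(t^2)\qquad\text{when }\epsilon=0, \tag{1}
$$
where $\mathcal R$ is scalar curvature [CLV, Theorem 8.1]. Its remainders are uniform only on bounded time intervals [CLV, Remark 5.4].

Later papers extend the method to the Dirac operator [CV] and to curl [BCV], using small times to compute Weyl coefficients. To my knowledge, (1) has remained the best evaluation of $a_1$ for general metrics, and the large-time behaviour of $\mathfrak a$ in variable curvature has not been determined.

Long-time estimates are known for other parametrices:

- Hadamard's parametrix in the absence of conjugate points [Be, Bo];
- the Herman–Kluk propagator on $\mathbb R^d$ [SR, R];
- iterated short-time WKB approximations in hyperbolic dynamics [AN, NZ], and recently [Mo, Z].

The use of backward contraction in §5 follows an idea of [AN, NZ].

### The exact formula

Let $J(t)$ be the normal Jacobi tensor along $\gamma$ with $J(0)=0$ and $J'(0)=I$. Call $(t,\omega)$ *regular* if $t>0$ and $\det J(t)\ne0$. Near a regular point, $(t,\omega)\mapsto\exp_y t\omega$ gives polar coordinates. We denote the radial coordinate by $r$ and regard the $a_k$ as functions in these coordinates.

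Put $\nu=\nabla r$. Let $\Sigma=\{r=t\}$ be the wave front and $D$ its Levi-Civita connection. Define
$$
A=|\det J|^{-1/2},\qquad U=\nabla\nu|_{T\Sigma}=J'J^{-1},\qquad H=\operatorname{tr}U,\qquad K=R(\cdot,\nu)\nu ,
$$
with the sign for which $K=I$ on the unit sphere. Thus $d\mathrm{vol}=A^{-2}dr\,d\omega$ and $\partial_rA=-HA/2$. Let $\mathrm{Ric}^\top$ be the restriction of the Ricci tensor of $M$ to $T\Sigma$, and set
$$
B=U-i\epsilon I,\qquad G=B^{-1},\qquad T_{abc}=D_aU_{bc},\qquad S_{abcd}=D_aD_bU_{cd}.
$$
Since $U$ is real symmetric, $\|G\|\le1/\epsilon$.

**A repeated lower index is always contracted with $G$.** For example, $T_{aac}$ means $G^{ab}T_{abc}$. Define
$$
\begin{aligned}
\mathcal E={}&\frac{\operatorname{div}_\Sigma(G\,DA)}{2A}
+\frac{T_{aac}T_{bbc}}8+\frac{T_{abc}T_{abc}}9-\frac{T_{abc}T_{bac}}{36}
-\frac{S_{aabb}+2S_{abab}}{24}\\
&+\frac{\operatorname{tr}(GU)\operatorname{tr}(GK)+2\operatorname{tr}(GUGK)-2\operatorname{tr}(G\,\mathrm{Ric}^\top)}{24}
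+\frac{H\,(2-\operatorname{tr}(GU))+i\epsilon n^2}{8}.
\end{aligned}\tag{2}
$$

The function $q=\Delta A/A$ may have poles along $\gamma$ at $0$ and at conjugate times. To define Hadamard's finite part $\mathrm{f.p.}\!\int_0^tq$, delete the $\zeta$-neighbourhoods of these times and take the constant term of the integral as $\zeta\to0$.

**Theorem 1.** *On every closed Riemannian manifold, for every $\epsilon>0$ and every regular $(t,\omega)$,*
$$
a_1(t,y,\omega)=\frac i2\;\mathrm{f.p.}\!\int_0^t q(s,\omega)\,ds+i\,\mathcal E(t,\omega). \tag{3}
$$
*The right side extends smoothly across conjugate times, so (3) determines $a_1$ for all times.*

The integral in (3) does not involve $\epsilon$. Hence $a_1$ is an explicit rational function of $\epsilon$.

**Corollary.** (a) *As $t\to0$, with curvature evaluated at $y$,*
$$
a_1=i\Big(\frac{\mathcal R}{12}+\frac{n^2\epsilon^2}8\Big)t
+\Big(i\,\frac{\nabla_\omega\mathcal R-(\nabla_\omega\mathrm{Ric})(\omega,\omega)}{24}
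-\frac{\epsilon\,\mathrm{Ric}(\omega,\omega)}6-\frac{n^2\epsilon^3}8\Big)t^2+O(t^3).
$$
(b) *In constant curvature $\kappa$, where $G$ is a scalar,*
$$
a_1=\frac{in^2\kappa t}8+\frac{i\,(3n^2\epsilon^2+n(2-n)\kappa)}{24}\,G-\frac{\epsilon\,n(n+2)\kappa}{24}\,G^2 .
$$

The proofs also apply to $\epsilon=0$ as long as the real phase is nondegenerate, that is, while $J'$ stays invertible. Thus (a) contains (1). For $n=1$, part (b) recovers both examples of [CLV, §9]. On the sphere $G=(\cot t-i\epsilon)^{-1}$, and on the hyperbolic plane with $\epsilon=0$ we have $G=\tanh t$.

### Large times

In the next two theorems the geodesic flow is Anosov. This includes all metrics of negative curvature. Let $h_L>0$ be the entropy of normalised Liouville measure and $h_{\rm top}$ the topological entropy.

**Theorem 2.** *Suppose the geodesic flow is Anosov.*

(a) *For each $k\ge1$, uniformly on $SM$ and for $t\ge1$,*
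$$a_k=O(t^k),\qquad a_k=\frac{a_1^k}{k!}+O(t^{k-1}).$$

(b) *There is a constant $\mathcal F$, independent of $\epsilon$ and given by (16), such that for almost every $(y,\omega)$ and all $k$,*
$$\lim_{t\to\infty}\frac{a_k(t,y,\omega)}{t^k}=\frac1{k!}\Big(-\frac{i\mathcal F}8\Big)^k .$$

(c) *We have $\mathcal F\ge h_L^2$, with equality if and only if $M$ is a locally symmetric space of negative curvature.*

In particular, the bound $a_k=O(t^k)$ is sharp for every $k$ on every such manifold.

For the last theorem take $\chi=\chi_0(\lambda)\chi_1(\operatorname{dist}(x,\gamma(t))/\delta)$. Here $\chi_0$ vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$, and $\chi_1=1-\chi_0$. Put
$$u_N=\mathcal I\Big(\sum_{k\le N}\lambda^{-k}a_k\Big).$$

**Theorem 3.** *Suppose the geodesic flow is Anosov, and fix $\delta>0$ small enough in terms of $g$ and $\epsilon$. For all integers $m\ge0$ and $N\ge m+d+2$, and every $\sigma>h_{\rm top}/2$,*
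$$
\sup_{y\in M}\|(u-u_N)(t,\cdot,y)\|_{H^m(M)}\le C_{N,\sigma}\,e^{\sigma t}\qquad\text{for all }t\ge0 .
$$

The rate $\sigma$ does not depend on $m$ or $N$. After projection to frequencies $\sqrt{-\Delta}\ge\Lambda$, the error operator therefore has $L^1\to L^2$ norm $O(\Lambda^{-m}e^{\sigma t})$. Given any $L$, a large enough $N$ makes this $O(\Lambda^{-L})$ for all $t\le L\log\Lambda$. So the single integral remains accurate beyond the Ehrenfest time.

## 2. Comparison with geometrical optics

We use complex stationary phase [H, Theorem 7.7.5]. Suppose that $\operatorname{Im}f\ge0=\operatorname{Im}f(0)$. Suppose also that $0$ is the only critical point of $f$ on the compact support of $b$, and that it is nondegenerate. Then
$$
\int e^{i\mu f}b\,ds\sim e^{i\mu f(0)}\det\big(\mu f''(0)/2\pi i\big)^{-1/2}\sum_{j\ge0}\mu^{-j}(L_jb)(0).
$$
Here $L_0=1$, and each $L_j$ is a differential operator whose coefficients are polynomial in the derivatives of $f$ and in $1/\det f''(0)$. The remainders are controlled by finitely many derivatives of $b$. They are uniform over $C^\infty$-bounded families of phases with $|f'(s)|\ge c|s|$.

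If $f=f(0)-F_2-F_3-F_4-\cdots$ and $b=1+m_1+m_2+\cdots$ are the Taylor expansions, then
$$
i(L_1b)(0)=\mathbb E\big[m_2-m_1F_3-F_4+\tfrac12F_3^2\big]. \tag{4}
$$
The symbol $\mathbb E$ denotes Gaussian moments, computed by Wick's rule with covariance $(F_2'')^{-1}$.

**Proposition 4.** *On the regular set there are smooth functions $b_0=1,b_1,b_2,\dots$ such that*
$$
b_k=a_k+\sum_{j<k}A^{-1}L_{kj}(Aa_j), \tag{5}
$$
$$
\partial_rb_{k+1}=\tfrac i2A^{-1}\Delta(Ab_k). \tag{6}
$$
*The $L_{kj}$ are differential operators. In a chart of $M$, their coefficients are polynomials in $1/\det B$, in $\nu$ and in its derivatives, with smooth coefficients determined by $g$ and $\epsilon$.*

*Proof.* Fix a regular point, with image $x_0$. Let $\vartheta(t,\omega)$ equal $1$ near this point and have small support. On that support identify $(t,\omega)$ with $z=\exp_yt\omega$. Let $x$ be close to $x_0$.

The vector field $v(z)=-\exp_z^{-1}x$ is the gradient of $\frac12\operatorname{dist}^2(x,z)$. Its derivative is $\nabla v=I+\Omega$, where
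$$
\Omega\text{ is symmetric},\qquad \Omega v=0,\qquad \Omega=-\tfrac13R(\cdot,v)v+O(|v|^3).
$$
We have $\varphi=\lambda\psi(x,z)$ with $\psi=-\langle\nu,v\rangle+\frac{i\epsilon}2|v|^2$. Differentiation in $z$ gives
$$
X\psi=-\langle BX,v\rangle-\langle\Omega X,\nu\rangle\quad(X\perp\nu),\qquad \nu\psi=-1+O(|v|). \tag{7}
$$
Differentiation in $x$ gives
$$
\nabla_x\psi=(d\exp_x)^{-1}\nu(z)-i\epsilon\exp_x^{-1}z. \tag{8}
$$

Let $e_1,\dots,e_n$ be an orthonormal frame of the front at $z$, acting in the variable $z$, and put
$$\mathcal W=\det(\nabla_x\psi,\,e_1\nabla_x\psi,\dots,e_n\nabla_x\psi).$$
By (8), $\mathcal W(z,z)=\det B$ for compatible orientations. Differentiating $\varphi$ in polar coordinates for $\eta$ shows that $w=A(z)^{-1}\mathcal W^{1/2}$, up to a constant of modulus one. Also $dt\,d\eta=\lambda^nA(z)^2\,d\lambda\,d\mathrm{vol}(z)$.

Below, $c$ denotes various nonzero constants. For $\mu>0$, substituting $\lambda=\mu\ell$ gives
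$$
V_\mu(x):=\int e^{i\mu t}\mathcal I(\vartheta\mathfrak a)\,dt
=c\mu^{n+1}\iint e^{i\mu f}\,\ell^n\,\mathfrak a(z,\mu\ell)\,\vartheta\chi A(z)\,\mathcal W^{1/2}\,d\ell\,d\mathrm{vol}(z), \tag{9}
$$
where $f=r(z)+\ell\psi(x,z)$.

For $\ell\notin[\frac12,2]$, (7) gives $|\nu(\mu r+\lambda\psi)|\ge c(\mu+\lambda)$. Integrating by parts along $\nu$, we may cut off to $\ell\in[\frac13,3]$ with error $O(\mu^{-\infty})$. In this range
$$
\partial_\ell f=-\langle\nu,v\rangle+O(|v|^2),\qquad Df=-\ell Bv^\top+O(|v|^2),\qquad \nu f=1-\ell+O(|v|).
$$
So, for small $|v|$,
$$
|df|\ge c\,(|v|+|\ell-1|). \tag{10}
$$
The only critical point is $z=x$, $\ell=1$. The critical value is $r(x)$, and the Hessian determinant is $\pm\det B$. Its square root cancels $\mathcal W(x,x)^{1/2}$, so stationary phase gives
$$
V_\mu\sim c\,\mu^{n/2}e^{i\mu r}A\sum_{k\ge0}\mu^{-k}b_k, \tag{11}
$$
with $b_k$ of the form (5) and independent of $\vartheta$. The $x$-derivatives of (9) are integrals of the same kind, so (11) may be differentiated.

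By (F2), $\Box\mathcal I(\vartheta\mathfrak a)$ is, modulo $C^\infty$, an oscillatory integral with symbol supported in $\operatorname{supp}d\vartheta$. It is therefore smooth for $x$ near $x_0$. It also has compact support in $t$. Hence $(\Delta+\mu^2)V_\mu=O(\mu^{-\infty})$ near $x_0$. Now (6) follows from the identity
$$
(\Delta+\mu^2)(e^{i\mu r}Ab)=e^{i\mu r}\big(2i\mu A\,\partial_rb+\Delta(Ab)\big).\qquad\blacksquare
$$

## 3. The first correction

**Proposition 5.** $b_1=a_1-i\mathcal E$.

*Proof.* We evaluate (9) by integrating first over the front $\{r=t\}$, for $t$ near $r(x)$.

**Step 1: integration over the front.** Write $x=(t+\tau,\omega)$, $z=(t,\omega')$ and $p=(t,\omega)$. At $z=p$ we have $v=-\tau\nu$ and $\Omega\nu=0$. By (7),
$$\psi=\tau+i\epsilon\tau^2/2,\qquad \psi_{\omega'}=0\qquad\text{when }\omega'=\omega .$$
Differentiating these identities at fixed $t$ gives, at the same point,
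$$\psi_\tau=1+i\epsilon\tau,\qquad \psi_{\tau\omega'}=0,\qquad \psi_{\omega\omega'}=-\psi_{\omega'\omega'}.$$
Thus $w^2=\pm A(x)^2(1+i\epsilon\tau)\det(-\psi_{\omega'\omega'})$ there, in orthonormal frames on the unit sphere.

Since $\operatorname{dist}(x,z)\ge|\tau|$, stationary phase applies to $\psi-\psi(x,p)$. It gives
$$
\int e^{i\lambda\psi}\vartheta\mathfrak a w\,d\omega'\sim c\lambda^{-n/2}e^{i\lambda(\tau+i\epsilon\tau^2/2)}A(x)\big((1+i\epsilon\tau)^{1/2}+\lambda^{-1}h(\tau)+\cdots\big).
$$
Here $h(0)=a_1-i\mathcal M$, where $\mathcal M$ is the quantity (4) for this integral with $\tau=0$ and $\mathfrak a=1$.

**Step 2: the remaining two variables.** Put $l=\ell-1$. The remaining phase is $r(x)+l\tau+\frac{i\epsilon}2(1+l)\tau^2$, and the leading amplitude is $(1+l)^{n/2}(1+i\epsilon\tau)^{1/2}$. In (4) we therefore have
$$\mathbb E\tau^2=0,\qquad\mathbb E\,l\tau=-1,\qquad\mathbb E\,l^2=i\epsilon,\qquad F_3=-\tfrac{i\epsilon}2l\tau^2,\qquad F_4=0 .$$
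It follows that $\mathbb Em_2=i\epsilon(n^2/8-n/2)$, that $-\mathbb E\,m_1F_3=i\epsilon n/2$, and that $\mathbb EF_3^2=0$. Hence
$$
b_1=a_1-i\big(\mathcal M+i\epsilon n^2/8\big). \tag{12}
$$
It remains to compute $\mathcal M$. From now on $x=p\in\Sigma$, and $s$ denotes normal coordinates on $\Sigma$ centred at $p$.

**Step 3: the phase to fourth order.** Follow a geodesic of $\Sigma$ from $p$, with arclength $\rho$ and unit tangent $e$. Write $v=v^\top+v^0\nu$. Since $e=v/\rho+O(\rho)$ and $\Omega v=0$, we have $\Omega e=O(\rho^3)$. The normal and tangential parts of $\nabla_ev=e+\Omega e$ are thus
$$(v^0)'=U(e,v^\top)+O(\rho^3),\qquad D_ev^\top=e-v^0Ue+O(\rho^3).$$
Integration gives
$$v^0=\tfrac12\rho^2U(e,e)+O(\rho^3),\qquad v^\top=\rho e-\tfrac16\rho^3U(e,e)\,Ue+O(\rho^4).$$
Insert this in $\langle\Omega v,\nu\rangle=0$ and use $\langle\Omega\nu,\nu\rangle=-\frac13\rho^2K(e,e)+O(\rho^3)$. We get
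$$\langle\Omega e,\nu\rangle=\tfrac16\rho^3U(e,e)K(e,e)+O(\rho^4).$$
By (7),
$$\frac{d\psi}{d\rho}=-\rho B(e,e)+\tfrac16\rho^3U(e,e)\,(BU-K)(e,e)+O(\rho^4),$$
with tensors evaluated at the moving point. Expanding $B(e,e)$ about $p$ and integrating, we obtain $\psi=-F$, where $F=F_2+F_3+F_4+O(|s|^5)$ and
$$
\begin{gathered}
F_2=\tfrac12B(s,s),\qquad F_3=\tfrac13T(s,s,s),\\
F_4=\tfrac18S(s,s,s,s)-\tfrac1{24}U(s,s)\,(BU-K)(s,s).
\end{gathered}\tag{13}
$$

**Step 4: the amplitude to second order.** Let $P_0(s)$ and $P_a(s)$ be the normal and tangential components of $\nabla_x\psi$ at $x=p$.

The vector $\hat\nu=(d\exp_p)^{-1}\nu(z)$ satisfies
$$\hat\nu=\nu(p)+Us+O(|s|^2),\qquad |\hat\nu|^2=1+\tfrac13K(s,s)+O(|s|^3).$$
The second identity comes from the expansion of $g$ in normal coordinates. The normal component of $\exp_p^{-1}z$ is $-\frac12U(s,s)+O(|s|^3)$. So (8) gives
$$P_0=1+Q+O(|s|^3),\qquad Q=\tfrac16K(s,s)-\tfrac12(BU)(s,s).$$

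To find $P_a$, differentiate (13) in the base point $p$, keeping $z$ fixed. The covariant derivative in $p$ of $s=(\exp^\Sigma_p)^{-1}z$ is $-I+O(|s|^2)$, and it maps $s$ exactly to $-s$. Therefore
$$P_a=\partial_{s^a}F-D_aF+Y_a,\qquad Y_a=O(|s|^3),\qquad s^aY_a=0,$$
where $D_a$ differentiates the coefficient tensors of $F$.

Let $C$ be the symmetrisation of $T$. The Taylor expansion $P=Bs+P^{(2)}+P^{(3)}+\cdots$ then satisfies
$$
\partial_bP^{(2)}_a=(2C-T)_{abc}s^c,\qquad s^aP_a^{(3)}=4F_4-\tfrac13S(s,s,s,s). \tag{14}
$$
Taking a Schur complement and using $s^b\partial_bQ=2Q$, we find
$$
\det\begin{pmatrix}P_0&\partial_bP_0\\P_a&\partial_bP_a\end{pmatrix}=\det(\partial_bP_a)\,\big(1-Q+O(|s|^3)\big).
$$
This determinant equals $j\mathcal W$, where $j=1-\frac16\mathrm{Ric}^\Sigma(s,s)+O(|s|^3)$ is the area density. Moreover $w\,d\omega'=cA\,\mathcal W^{1/2}j\,ds$.

Put $X_1=G\,\partial P^{(2)}$ and $X_2=G\,\partial P^{(3)}$. Modulo $O(|s|^3)$, the normalised amplitude is
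$$
\frac{A(s)}{A(0)}\Big(1+\tfrac12\operatorname{tr}X_1+\tfrac18(\operatorname{tr}X_1)^2-\tfrac14\operatorname{tr}(X_1^2)+\tfrac12\operatorname{tr}X_2-\tfrac12Q-\tfrac1{12}\mathrm{Ric}^\Sigma(s,s)\Big).
$$

**Step 5: Wick's rule.** The covariance is $G$. Put $\alpha_c=C_{aac}$ and $\beta_c=T_{aac}$. Then $\frac12\operatorname{tr}X_1=(\alpha-\frac12\beta)(s)$. For any covector $k$,
$$\mathbb E[k(s)F_3]=k_a\alpha_a,\qquad \mathbb EF_3^2=\alpha_a\alpha_a+\tfrac23C_{abc}C_{abc}.$$
We also have
$$C_{abc}C_{abc}=C_{abc}T_{abc}=\tfrac13(T_{abc}T_{abc}+2T_{abc}T_{bac}),$$
$$\mathbb E\operatorname{tr}(X_1^2)=(2C-T)_{abc}(2C-T)_{bac}=T_{abc}T_{bac}.$$
The terms of (4) fall into four groups.

(i) Since $DG=-G(DU)G$, the terms containing derivatives of $A$ sum to
$$\frac{D_aD_aA}{2A}+\frac{D_aA}{A}\big(\alpha_a-\tfrac12\beta_a-\alpha_a\big)=\frac{\operatorname{div}_\Sigma(G\,DA)}{2A}.$$

(ii) The terms quadratic in $T$ sum to
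$$\tfrac12(\alpha-\tfrac12\beta)_a(\alpha-\tfrac12\beta)_a-(\alpha-\tfrac12\beta)_a\alpha_a+\tfrac12\alpha_a\alpha_a+\tfrac13C_{abc}C_{abc}-\tfrac14T_{abc}T_{bac}.$$
This equals $\frac18\beta_a\beta_a+\frac19T_{abc}T_{abc}-\frac1{36}T_{abc}T_{bac}$.

(iii) Gaussian integration by parts gives $\mathbb E\operatorname{tr}X_2=\mathbb E[s^aP^{(3)}_a]$. By (13) and (14),
$$
\begin{aligned}
\mathbb E\big[\tfrac12\operatorname{tr}X_2-F_4\big]
&=-\tfrac1{24}\mathbb E\big[S(s,s,s,s)+U(s,s)(BU-K)(s,s)\big]\\
&=-\tfrac1{24}\big[S_{aabb}+2S_{abab}+\operatorname{tr}(GU)\big(H-\operatorname{tr}(GK)\big)\\
&\hspace{5em}+2\operatorname{tr}(GU^2)-2\operatorname{tr}(GUGK)\big].
\end{aligned}
$$

(iv) The Gauss equation $\mathrm{Ric}^\Sigma+K=\mathrm{Ric}^\top+HU-U^2$ gives
$$\mathbb E\big[-\tfrac12Q-\tfrac1{12}\mathrm{Ric}^\Sigma(s,s)\big]=\tfrac14H-\tfrac1{12}\big[\operatorname{tr}(G\,\mathrm{Ric}^\top)+H\operatorname{tr}(GU)-\operatorname{tr}(GU^2)\big].$$

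The four groups sum to $\mathcal M=\mathcal E-i\epsilon n^2/8$. With (12), this proves the proposition. $\blacksquare$

## 4. Proof of Theorem 1 and its corollary

**Expansions at $t=0$.** At $y$ put
$$K_0=R(\cdot,\omega)\omega,\qquad K_1=(\nabla_\omega R)(\cdot,\omega)\omega,\qquad \rho_j=\operatorname{tr}K_j,\qquad \mathcal R_1=\nabla_\omega\mathcal R,$$
and let $\theta=t/(1-i\epsilon t)$. The Jacobi equation gives $J=t-\frac{t^3}6K_0-\frac{t^4}{12}K_1+O(t^5)$.

Pulled back to the unit sphere $S^n\subset T_yM$, the front has metric $t^2(g_{S^n}+O(t^2))$, and
$$U=t^{-1}-\tfrac t3K_0-\tfrac{t^2}4K_1+O(t^3),\qquad G=\theta+\tfrac{t^3}3K_0+O(t^4),$$
$$A=t^{-n/2}A_0,\qquad A_0=1+\tfrac{t^2}{12}\rho_0+\tfrac{t^3}{24}\rho_1+O(t^4).$$
These expansions may be differentiated.

View $\rho_0$ and $\rho_1$ as homogeneous polynomials on $T_yM$. Their Euclidean Laplacians are $2\mathcal R$ and, by the contracted Bianchi identity, $4\mathcal R_1$. Hence
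$$\Delta_{S^n}\rho_0=2\mathcal R-2(n+1)\rho_0,\qquad \Delta_{S^n}\rho_1=4\mathcal R_1-3(n+2)\rho_1 .$$

Along a great circle with unit tangent $e$, the bivector $\omega\wedge e$ is constant. So $K_0(e,e)$ is constant there, and $K_1(e,e)$ has second derivative $-K_1(e,e)$. In orthonormal frames of the front this gives
$$S(s,s,s,s)=\tfrac14|s|^2K_1(s,s)+O(t|s|^4).$$
In the same frames $T=O(1)$ and $G=O(t)$. Using also $GU=I+i\epsilon G$, we obtain the following values modulo $O(t^3)$.

| Terms of (2) | Value |
|---|---|
| Divergence term | $\theta\big[\frac{\mathcal R-(n+1)\rho_0}{12}+t\big(\frac{\mathcal R_1}{12}-\frac{(n+2)\rho_1}{16}\big)\big]$ |
| Terms in $T$ | $0$ |
| Terms in $S$ | $-\frac{n+2}{96}\rho_1t^2$ |
| Terms in $K$ and $\mathrm{Ric}^\top$ | $\frac{n+2}{24}\theta(\rho_0+t\rho_1+i\epsilon t\rho_0)-\frac\theta{12}(\mathcal R-\rho_0+t\mathcal R_1-t\rho_1)$ |
| Last fraction | $\frac{2-n}8\big(\frac nt-\frac{t\rho_0}3-\frac{t^2\rho_1}4\big)+\frac{n^2\epsilon^2\theta}8$ |

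Adding these gives
$$
\mathcal E=\frac{n(2-n)}{8t}+\frac{n^2\epsilon^2}8(t+i\epsilon t^2)+\Big(\frac{i\epsilon\rho_0}6-\frac{\rho_1}{24}\Big)t^2+O(t^3). \tag{15}
$$
In particular, $\mathcal E$ has no constant term at $t=0$.

**Proof of Theorem 1.** Since $J^{\mathsf T}J'$ is symmetric,
$$|(J'-i\epsilon J)X|^2=|J'X|^2+\epsilon^2|JX|^2$$
for complex vectors $X$, in the Hermitian norm. So $J'-i\epsilon J$ is invertible at all times, and $G=J(J'-i\epsilon J)^{-1}$ is smooth.

In the variables $(t,\omega)$ the front metric is $J^{\mathsf T}J$. Hence every term of (2) is a smooth function divided by a power of $\det J$. Conjugate times along $\gamma$ are isolated, and at each one $\det J$ vanishes to finite order, equal to the multiplicity.

Thus near a conjugate time $t_j$ the function $b_1=a_1-i\mathcal E$ is a smooth function divided by a power of $t-t_j$. It has the same Laurent expansion on both sides of $t_j$.

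By (6), $b_1'=iq/2$ at regular times. The integral of $iq/2$ over $[0,t]$, with the $\zeta$-neighbourhoods removed, is therefore
$$b_1(t)-b_1(\zeta)-\sum_{0<t_j<t}\big(b_1(t_j+\zeta)-b_1(t_j-\zeta)\big).$$
Each summand has zero constant term. So does $b_1(\zeta)$, by (15) and $a_1(0)=0$. Hence $b_1(t)=\frac i2\,\mathrm{f.p.}\!\int_0^tq$, which is (3). The right side of (3) extends smoothly because $a_1$ is smooth. $\blacksquare$

**Proof of the corollary.** From $H=n/t-2\partial_tA_0/A_0$ we get
$$q=\frac{n(2-n)}{4t^2}+\frac{\Delta A_0}{A_0}=\frac{n(2-n)}{4t^2}+\frac{\mathcal R+t\mathcal R_1}6+O(t^2).$$
Together with (3) and (15), this proves (a).

In constant curvature $U$ is a scalar with $U'=-U^2-\kappa$, and all tangential derivatives vanish. Then
$$q=-\frac{H'}2-\frac{H^2}4=\frac{n^2\kappa}4+\frac{n(n-2)}4U' .$$
Its finite-part integral is $\frac14n^2\kappa t+\frac14n(n-2)U$. Substituting $K=\kappa$, $\mathrm{Ric}^\top=n\kappa$ and $GU=1+i\epsilon G$ in (2) gives (b). $\blacksquare$

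## 5. Proof of Theorem 2

Assume the geodesic flow is Anosov. We use the following standard facts [An, Kl, E]:

- Liouville measure is ergodic;
- there are no conjugate points;
- the stable bundle is transverse to the vertical bundle;
- $\|U\|\le C$ for $r\ge1$.

We work on the universal cover $\widetilde M$, where $r=\operatorname{dist}(y,\cdot)$ is smooth away from $y$. Let $\phi_s$ be the flow of $\nu$. There is $c>0$ such that
$$
|d\phi_{-s}X|\le Ce^{-cs}|X|\qquad(X\perp\nu,\ \ 0\le s\le r-1). \tag{$*$}
$$
Indeed, let $Y$ be a normal Jacobi field with $Y(0)=0$. By transversality and compactness, $|Y|+|Y'|$ is uniformly comparable, for $t\ge0$, to the norm of the unstable component of $(Y,Y')$. That component contracts exponentially backwards. Finally, $|Y'|\le C|Y|$ for $t\ge1$.

Consider families $W=(W_y)$ of tensor fields on $\{r\ge1\}$ that are jointly smooth in $(y,x)$ and invariant under deck transformations. For a unit vector $\xi$, let $W[t,\xi]$ be the value of $W_y$ at the foot of $\xi$ when $y=\gamma_\xi(-t)$.

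Say that $W$ *converges* if $W[t,\xi]$ has a limit $W_\infty(\xi)$ as $t\to\infty$, uniformly in $\xi$. In that case $W_\infty$ is continuous on $SM$, and $W$ is bounded by compactness. Say that $W$ is *tame* if $\nabla^jW$ converges for every $j\ge0$. Sums, products, contractions and covariant derivatives preserve tameness.

**Lemma 6.** *The field $\nu$ is tame. If $f$ is a scalar family and $\nu f$ is tame, then $df$ is tame and $f=O(r)$.*

*Proof.* We first show that $U$ converges. Take two sources $\gamma_\xi(-t)$ and $\gamma_\xi(-\tilde t)$ with $\tilde t>t$. For Jacobi fields satisfying $Y'=UY$ and $\tilde Y'=\tilde U\tilde Y$, the Wronskian $\langle(U-\tilde U)Y,\tilde Y\rangle$ is constant. Evaluating it at $\gamma_\xi(1-t)$ and using $(*)$ gives
$$U[t,\xi]-U[\tilde t,\xi]=O(e^{-2ct}).$$
So $U$ converges. By the Jacobi equation, $d\phi_{-s}$ then converges for each fixed $s$, uniformly in $\xi$.

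Next we claim that a covariant tensor family $W$ converges whenever its Lie derivative $\mathcal L_\nu W$ and the scalar $W(\nu,\dots,\nu)$ converge. At a point with $r=t$,
$$W=\phi_{1-t}^*W+\int_0^{t-1}\phi_{-s}^*(\mathcal L_\nu W)\,ds .$$
Evaluate this on unit vectors, each equal or orthogonal to $\nu$, with at least one orthogonal. The first term is $O(e^{-ct})$ by $(*)$, since $W$ is bounded on $\{r=1\}$. The integrand is $O(e^{-cs})$, and for each $s$ it converges uniformly in $\xi$. Dominated convergence proves the claim.

Now apply $\nabla^k$, with $k\ge3$, to $\frac12|\nabla r|^2=\frac12$, and commute derivatives. The terms with at least $k$ derivatives on one factor combine to
$$\nabla_\nu\nabla^kr+\sum_{i=1}^k\nabla^kr(X_1,\dots,\nabla_{X_i}\nu,\dots,X_k)=\mathcal L_\nu\nabla^kr .$$
Hence $\mathcal L_\nu\nabla^kr$ is a polynomial in the $\nabla^jr$ with $1\le j<k$, and in curvature and its derivatives. Also $\nabla^kr(\nu,\dots,\nu)=0$. The claim and induction on $k$ show that $\nu$ is tame.

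In the same way, for $k\ge1$, the difference $\mathcal L_\nu\nabla^kf-\nabla^k(\nu f)$ is linear in the $\nabla^jf$ with $1\le j<k$, with tame coefficients. Also $\nabla^kf(\nu,\dots,\nu)=\nu^{k-1}(\nu f)$. So $df$ is tame by induction. Integrating $\nu f$ from $r=1$ gives $f=O(r)$. $\blacksquare$

Since $\nu\log A=-H/2$, the field $Z=\nabla\log A$ is tame. So is $q=\operatorname{div}Z+|Z|^2$. With $d\xi$ denoting normalised Liouville measure, define
$$
\mathcal F=4\int_{SM}|Z_\infty|^2\,d\xi . \tag{16}
$$

**Proof of (a).** Write $\sum_k b_k\mu^{-k}=\exp\sum_{k\ge1}p_k\mu^{-k}$ as formal series. Then (6) becomes
$$
\nu p_1=\tfrac i2q,\qquad
\nu p_{k+1}=\tfrac i2\Big(\Delta p_k+2\langle Z,\nabla p_k\rangle+\sum_{j=1}^{k-1}\langle\nabla p_j,\nabla p_{k-j}\rangle\Big).
$$
The right sides contain only derivatives of the $p_j$. By Lemma 6 and induction, every $dp_k$ is tame and $p_k=O(r)$.

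The function $b_k$ equals $p_1^k/k!$ plus monomials in the $p_j$ with at most $k-1$ factors. Hence $\nabla^jb_k=O(r^k)$ for all $j$, and $b_k=p_1^k/k!+O(r^{k-1})$.

The fields $\nu$ and $Z$ are tame, and $|\det B|\ge\epsilon^n$. So the operators $A^{-1}L_{kj}A$ in (5) have coefficients bounded with all derivatives. Induction in (5) now gives
$$
\nabla^ja_k=O(r^k)\quad(j\ge0),\qquad a_k=\frac{p_1^k}{k!}+O(r^{k-1}). \tag{17}
$$
In particular $a_1=p_1+O(1)$, and (a) follows.

**Proof of (b).** Since $q$ converges,
$$a_1=\frac i2\int_0^tq_\infty(\dot\gamma(s))\,ds+o(t).$$
By Birkhoff's theorem, $a_1/t\to\frac i2\int q_\infty\,d\xi$ almost everywhere.

To compute this mean, use $\operatorname{div}(A^2Z)=A^2(q+|Z|^2)$ and $d\mathrm{vol}=A^{-2}dr\,d\omega$. The divergence theorem on $\{1\le r\le t\}$ gives
$$
\int_1^t\!\int_{S^n}(q+|Z|^2)\,d\omega\,dr=-\frac12\Big[\int_{S^n}H\,d\omega\Big]_{r=1}^{r=t}=O(1).
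$$
Average over $y\in M$, divide by $t$, and let $t\to\infty$. Uniform convergence and invariance of Liouville measure yield
$$\int_{SM}(q_\infty+|Z_\infty|^2)\,d\xi=0 .$$
Hence $a_1/t\to-i\mathcal F/8$ almost everywhere. Part (a) then gives the limit for every $k$.

**Proof of (c).** The limit $U_\infty$ is the unstable Riccati solution, and $H_\infty$ is the mean curvature of the unstable horospheres. Pesin's entropy formula reads $h_L=\int H_\infty\,d\xi$; see [FM]. Since $\langle Z_\infty,\xi\rangle=-H_\infty/2$,
$$\mathcal F\ge\int H_\infty^2\,d\xi\ge h_L^2 .$$

Equality forces the continuous function $H_\infty$ to be constant. A closed manifold with Anosov geodesic flow whose horospheres all have the same constant mean curvature is locally symmetric of negative curvature. This is the combined theorem of Foulon–Labourie, Benoist–Foulon–Labourie and Besson–Courtois–Gallot, in the form given in [Kn, Theorem 3.6].

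Conversely, on such a locally symmetric space $A$ depends only on $r$. Then $Z=-H\nu/2$ and $H_\infty$ is constant, so equality holds. $\blacksquare$

## 6. Proof of Theorem 3

Choose $\delta<1/2$ smaller than the injectivity radius. By Lemma 6 and $\|G\|\le1/\epsilon$, we may decrease $\delta$ so that (10) holds uniformly, and $|\mathcal W|\ge\epsilon^n/2$, whenever $r(z)\ge1$ and $\operatorname{dist}(x,z)\le\delta$. By compactness we may also assume that $w\neq0$ on $\operatorname{supp}\chi$ for $0\le t\le1$.

Fix a lift of $y$, and let $\tilde u_N$ be the integral defining $u_N$, formed on $\widetilde M$. It is supported in $\{|r-t|\le\delta\}$, and $u_N$ is its sum over the lifts of $x$. We claim that
$$
|\nabla^j\Box\tilde u_N(t,x)|\le C\,t^NA(x)\qquad(t\ge3,\ \ j\le m), \tag{18}
$$
uniformly in $y$.

For $r(x)\ge2$, put $V_\mu(x)=\int_0^\infty e^{i\mu t}\tilde u_N(t,x)\,dt$. This is (9) with $\vartheta=1$ and the truncated symbol. The corresponding Fourier transform of $\nabla^j\Box\tilde u_N$ is $-\nabla^j(\Delta+\mu^2)V_\mu$.

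Work in normal coordinates about $x$. By Lemma 6, the phases $f-r(x)$ form a $C^\infty$-bounded family, and they satisfy (10) uniformly. By (17) and the tameness of $Z$, every derivative of $Aa_k\mathcal W^{1/2}$, for $k\le N$, is $O(r(x)^NA(x))$ on the support of the integrand.

So stationary phase applies to $\nabla^j(\Delta+\mu^2)V_\mu$, with all remainder constants $O(r^NA)$. The resulting expansion is the formal derivative of the expansion (11) for the truncated symbol. By (5), truncation leaves $b_0,\dots,b_N$ unchanged. By (6), all terms of order higher than $\mu^{n/2+j-N}$ therefore vanish. Thus
$$|\nabla^j(\Delta+\mu^2)V_\mu|\le Cr^NA\,\mu^{n/2+j-N}\qquad(\mu\ge3).$$

For $\mu\le3$, (7) gives $|\nu(\mu r+\lambda\psi)|\ge c(|\mu|+\lambda)$ outside a bounded set of $(\mu,\lambda)$. Integration by parts then bounds the same quantity by $Cr^NA\,(1+|\mu|)^{-2}$. Both bounds are integrable in $\mu$, so Fourier inversion proves (18).

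Let $\mathcal V(t)$ be the largest volume of a ball of radius $t+1$ in $\widetilde M$. Each $x\in M$ has at most $C\mathcal V(t)$ lifts in the support of $\tilde u_N(t)$. By Cauchy–Schwarz and (18), for $t\ge3$,
$$
\|\Box u_N(t)\|_{H^m(M)}^2\le C\,\mathcal V(t)\,t^{2N}\int_{|r-t|\le\delta}A^2\,d\mathrm{vol}\le C\,\mathcal V(t)\,t^{2N}.
$$
The last step uses $A^2d\mathrm{vol}=dr\,d\omega$.

On bounded time intervals, (F1) writes $u-u_N$ as a smooth kernel plus an oscillatory integral of order $-N-1$. Since $N\ge m+d+2$, its derivatives of order at most $m+2$ are given by absolutely convergent integrals. So $u-u_N$ and its time derivative are bounded in $H^m$ for $0\le t\le3$, uniformly in $y$.

Apply Duhamel's formula from time $3$ to $\Box(u-u_N)=-\Box u_N$. On $H^m$, with its spectral norm, $\cos(t\sqrt{-\Delta})$ has norm at most $1$ and $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ has norm at most $t$. We obtain
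$$\|(u-u_N)(t)\|_{H^m(M)}\le C\,(1+t)^{N+2}\,\mathcal V(t)^{1/2}.$$
Manning's inequality [Ma] states that $\lim_{t\to\infty}t^{-1}\log\mathcal V(t)\le h_{\rm top}$. The theorem follows. $\blacksquare$
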